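\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catK}{\mathcal{K}}
\newcommand{\catP}{\mathcal{P}}
\newcommand{\Space}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\art}{\mathrm{art}}
\newcommand{\pro}{\mathrm{pro}}
\DeclareMathOperator{\Solid}{Solid}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tot}{Tot}
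\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\adic}{adic}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{The Ultrasolid Lurie-Schlessinger Criterion\\ without Finiteness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Marlasca Aparicio identified complete profinite ultrasolid algebras over a field with equal characteristic formal moduli problems whose tangent complex is coconnective. We remove both the profiniteness and the restriction on the base. For an arbitrary map $\Lambda \to B$ of animated or connective $\EE_\infty$ ultrasolid rings, complete extensions of $B$ are contravariantly equivalent to formal moduli problems $X$, defined on ultrasolid test algebras, for which $L_{B/X}$ exists and is $1$-connective. The proof also applies to ordinary test rings. It shows that every formal moduli problem with an ordinary $1$-connective $L_{B/X}$ is corepresented by a solid ring, although no ordinary ring need corepresent it, and it extends the profinite criterion to mixed characteristic. We also prove that derived completion along an arbitrary ideal is idempotent on ultrasolid rings, and that the cotangent complex is comonadic on complete ones.
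\end{abstract}

\tableofcontents

\section{Introduction}

The Lurie-Schlessinger criterion decides from linear data whether a deformation problem is the formal spectrum of a complete ring. In \cite{ultrasolid}, Marlasca Aparicio develops ultrasolid modules over a field $k$, a variant of the solid modules of Clausen and Scholze \cite{condensed}. The main result (\cite{ultrasolid}, Theorem 1.12) is that the formal spectra of complete profinite ultrasolid $k$-algebras are exactly the equal characteristic formal moduli problems with coconnective tangent fibre.

Profiniteness is a finiteness condition: it says that the underlying ultrasolid module is almost perfect. It plays the same role as the almost perfect cotangent complex in Lurie's representability theorem for formal thickenings (\cite{SAG}, \S 18.2.3). With ordinary rings, completion behaves badly as soon as such a condition is dropped.

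\begin{example}
\label{example-intro}
Let $P = k[x_1, x_2, \dots]$ and $\fm = (x_1, x_2, \dots)$, and let $\fn$ be the maximal ideal of $\varprojlim P/\fm^n$. There are power series $f \in \fn$ with no linear term that do not lie in $\fn^2$ (\cite{stacks}, Tag 05JA). Thus completion enlarges the cotangent space. We will see that the formal hypersurface $f = 0$ is not corepresented by any ordinary animated ring (Proposition \ref{prop-counterexample}).
\end{example}

We show that this problem disappears for ultrasolid rings, over any base.

Fix a ground ring $\OO$. In the \emph{spectral case} it is a connective $\EE_\infty$-ring, and an \emph{algebra} is a connective $\EE_\infty$-algebra in ultrasolid $\OO$-modules. In the \emph{derived case} it is a commutative ring, and an algebra is an animated ultrasolid $\OO$-algebra. For $\OO = \ZZ$, ultrasolid modules are just solid modules. We call a module or algebra \emph{ordinary} if it comes from $\Mod_\OO$. Fix any map of algebras $\Lambda \to B$, and write $\catC$ for the $\infty$-category of factorisations $\Lambda \to R \to B$.

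\begin{defi}
\label{defi-complete}
An object $R \in \catC$ is an \emph{extension} of $B$ if $\pi_0 R \to \pi_0 B$ is surjective. Let $I = \fib(R \to B)$ and write $I^n$ for its $n$th tensor power over $R$. The extension is \emph{complete} if $\varprojlim I^n \simeq 0$. We write $\widehat{\catC}$ for the $\infty$-category of complete extensions.
\end{defi}

An \emph{ultrasolid formal moduli problem} is a functor $X$ to spaces, defined on the algebras obtained from $B$ by finitely many square-zero extensions by connective $B$-modules, that satisfies the usual axioms (Definition \ref{defi-fmp}). Each $R \in \catC$ defines one, namely $\Spf R = \Map_\catC(R,-)$. The tangent functor $T_X$ records the spaces $X(B \oplus M)$. The cotangent complex $L_{B/X}$, if it exists, corepresents the fibre of $T_{\Spf B} \to T_X$.

\begin{theorem}
\label{theorem-main}
For an ultrasolid formal moduli problem $X$, the following are equivalent:
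\begin{enumerate}
\item $X$ is corepresentable by an extension of $B$.
\item $X$ is corepresentable by a complete extension of $B$.
\item $L_{B/X}$ exists and is $1$-connective.
\end{enumerate}
Moreover, $\Spf$ is an equivalence from $\widehat{\catC}^{\op}$ to the $\infty$-category of such formal moduli problems.
\end{theorem}

If $\pi_0 \Lambda \to \pi_0 B$ is surjective, condition (3) says that $T_X \simeq \RHom_B(V,-)$ for a connective module $V$. We prove the theorem for a variable class of test algebras, which lets us apply it to functors that are only defined on ordinary rings.

\begin{theorem}
\label{theorem-ordinary}
Suppose that $\Lambda$ and $B$ are ordinary.
\begin{enumerate}
\item Formal moduli problems on ordinary iterated square-zero extensions of $B$ that admit an ordinary $1$-connective $L_{B/X}$ are contravariantly equivalent to the complete extensions $R$ for which $L_{B/R}$ is ordinary.
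\item Suppose that $\OO$ is Noetherian and that $B = k$ is a field, finite over $\pi_0 \OO$. A formal moduli problem $X$ on Artinian $\Lambda$-algebras with residue field $k$ is corepresentable by a complete profinite extension of $k$ if and only if the fibre of $T_{\Spf k}(k) \to T_X(k)$ lies in degrees $\leq -1$. If $\pi_0 \Lambda \to k$ is surjective, this says that $T_X(k)$ is coconnective. Complete profinite extensions of $k$ are equivalent to pro-Artinian ones.
\end{enumerate}
\end{theorem}

Part (1) has no coherence or almost perfectness hypothesis, and one may take $\OO = \Lambda$ to be $\ZZ$ or the sphere spectrum. Part (2) with $\OO = \Lambda = k$ is the theorem of \cite{ultrasolid}. It also covers mixed characteristic, for instance $\OO = \Lambda = W(k)$ with $k$ perfect, and inseparable residue extensions.

Our last result removes the finiteness conditions from the corresponding form of Koszul duality.

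\begin{theorem}
\label{theorem-koszul}
Let $\Lambda \to B$ be any map of algebras.
\begin{enumerate}
\item Every extension $R$ has a universal map to a complete extension $\widehat{R}$. Its underlying module is $\varprojlim R/I^n$, and the map $L_{B/R} \to L_{B/\widehat{R}}$ is an equivalence.
\item The functor $R \mapsto L_{B/R}$, from $\widehat{\catC}$ to $1$-connective $B$-modules under $L_{B/\Lambda}$, is comonadic.
\end{enumerate}
\end{theorem}

\begin{rem}
Comonadicity under finite type hypotheses is due to Brantner-Mathew \cite{partition} and Brantner-Magidson-Nuiten (\cite{foliations}, Theorem 1.10), and the profinite case over a field is in (\cite{ultrasolid}, \S 6). The recent paper \cite{nilpotent} classifies formal moduli problems on nilpotent extensions of a field by ultrasolid partition Lie algebroids. Its commutative rings are ordinary, and it points to the failure of completeness for $k[x_1, x_2, \dots]$ as the reason why comonadicity is unavailable (\cite{nilpotent}, \S 1.2). See also Heuts' counterexample to the Francis-Gaitsgory conjecture for ordinary commutative algebras \cite{heuts}. In Theorem \ref{theorem-ordinary} (2), the new point is the identification of pro-Artinian algebras with ultrasolid ones. Pro-representability itself goes back to (\cite{dag}, \S 6.2) and (\cite{galatius}, Theorem 4.33).
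\end{rem}

\begin{rem}
The proofs rest on one property of the ultrasolid tensor product: if two towers of connective modules have limit zero, then so does their tensor product (Proposition \ref{prop-towers}). For towers given by multiplication by $p$, this is the known fact that the solid tensor product preserves connective $p$-complete modules (see \cite{bosco}, Appendix A). To apply it we replace a ring by the unitalisation of an ideal, an idea borrowed from the work of Suslin \cite{suslin} and Geisser-Hesselholt \cite{GH} on excision. The completion $\varprojlim R/I^n$ is the Adams completion of Carlsson \cite{carlsson} and Bhatt \cite{bhatt}. All our algebras are connective, and we do not address corepresentability by nonconnective ones.
\end{rem}

The paper is organised as follows:
\begin{itemize}
\item Section \ref{section-basic} sets up ultrasolid modules and algebras over $\OO$ and proves the statement about towers.
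\item Section \ref{section-complete} computes the cotangent complex of the limit of a tower of nilpotent extensions. This is the main step.
\item Section \ref{section-fmp} proves Theorems \ref{theorem-main} and \ref{theorem-ordinary}, and Theorem \ref{theorem-koszul} (1).
\item Section \ref{section-comonadic} proves Theorem \ref{theorem-koszul} (2).
\end{itemize}

\section{Ultrasolid modules and algebras over a ring}
\label{section-basic}

\subsection{Ultrasolid modules}

Fix an inaccessible cardinal, and call a set \emph{small} if it has smaller cardinality. Grading is homological. All tensor products and limits are derived unless they are taken in the heart, and $\otimes$ means $\otimes_\OO$.

\begin{defi}
Let $\Free_\OO$ be the $\infty$-category of free $\OO$-modules of small rank. We write $\Solid_\OO$ for the $\infty$-category of finite-product-preserving functors $\Free_\OO \to \Sp$, and $\Pi_S$ for the functor corepresented by $\OO^{\oplus S}$. The tensor product is Day convolution, so that $\Pi_S \otimes \Pi_{S'} \simeq \Pi_{S \times S'}$.
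\end{defi}

Up to the choice of cardinal, this is the category of \cite{ultrasolid} when $\OO$ is a field, and the derived category of solid abelian groups when $\OO = \ZZ$ (\cite{condensed}, Theorem 5.8). A version over adic $\EE_\infty$-rings appears in (\cite{kim}, \S 3). The ordinary modules are the image of the fully faithful symmetric monoidal functor $M \mapsto (- \otimes M)$ from $\Mod_\OO$. We have $\Pi_S \simeq \prod_S \OO$, and these are compact projective generators of $\Solid_{\OO, \geq 0}$.

Limits, colimits and homotopy groups are computed pointwise, so the following properties are inherited from spectra. Products are t-exact, towers have Milnor sequences, and products distribute over filtered colimits:
\begin{equation}
\label{eq-AB6}
\prod_i \colim_{a \in K_i} M_i^a \simeq \colim_{(a_i) \in \prod K_i} \prod_i M_i^{a_i}.
\end{equation}
Products and sequential limits lower connectivity by at most one. By the skeletal filtration, they therefore commute with geometric realisations of connective modules.

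\begin{defi}
A module $V$ is \emph{profinite} if for every $n$ there is a map $W \to V$ with $n$-connective cofibre, where $W$ is a finite extension of shifts of modules $\Pi_S$. An algebra, or a module over an algebra, is profinite if its underlying $\OO$-module is.
\end{defi}

These are the almost perfect objects of $\Solid_\OO$, and the usual arguments (\cite{HA}, Proposition 7.2.4.11) apply. They form a stable subcategory that is closed under retracts, tensor products, geometric realisations of connective objects, and sums whose terms have connectivity tending to infinity. A connective module is profinite if and only if it is the realisation of a simplicial object with terms of the form $\Pi_S$.

\begin{lemma}
\label{lemma-products}
Let $\{V_i\}$ and $\{W_j\}$ be small families of connective profinite modules. Then $\prod V_i$ is profinite, and $\prod_i V_i \otimes \prod_j W_j \simeq \prod_{i,j} V_i \otimes W_j$.
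\end{lemma}

\begin{proof}
This is clear when all the modules have the form $\Pi_S$. The general case follows by taking geometric realisations.
\end{proof}

\subsection{Tensor products of towers}

\begin{prop}
\label{prop-towers}
Let $\{M_n\}$ and $\{N_n\}$ be towers in $\Solid_{\OO, \geq 0}$ with $\varprojlim M_n \simeq \varprojlim N_n \simeq 0$. Then $\varprojlim (M_n \otimes N_n) \simeq 0$.
\end{prop}

\begin{proof}
By a \emph{product tower} we mean a tower $\{\prod_{i \geq n} X_i\}_n$, with the $X_i$ connective and the inclusions as transition maps. Its limit is zero. We first reduce to such towers.

Let $P_n = \prod_{i \geq n} M_i$. The cofibre of $\{\bigoplus_{i \geq n} M_i\} \to \{P_n\}$ is a constant tower. The mapping spectrum from a constant tower to $\{M_n\}$ vanishes, because $\varprojlim M_n \simeq 0$. Hence the tautological map $\{\bigoplus_{i \geq n} M_i\} \to \{M_n\}$ extends to $\{P_n\}$. Each $P_n \to M_n$ has a section, so the fibres $M'_n$ form another tower of connective modules with limit zero. If the proposition holds whenever the first tower is a product tower, then
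\[
\varprojlim (M_n \otimes N_n) \simeq \varprojlim (M'_n \otimes N_n)[1].
\]
A sequential limit of connective modules is $(-1)$-connective. Iterating shows that the left-hand side is $r$-connective for every $r$, so it is zero. The same reduction applies to the second tower.

So let $M_n = \prod_{i \geq n} X_i$ and $N_n = \prod_{i \geq n} Y_i$. Then
\[
M_n \otimes N_n \simeq D_n \oplus (M_{n+1} \otimes N_{n+1}), \qquad D_n := (X_n \otimes N_n) \oplus (M_{n+1} \otimes Y_n),
\]
and we must show that the map
\[
\theta_{X,Y} : M_0 \otimes N_0 \to \prod_{n \geq 0} D_n
\]
is an equivalence. If all $X_i$ and $Y_i$ are profinite, both sides are $\prod_{i,j} X_i \otimes Y_j$ by Lemma \ref{lemma-products}.

In general, write each pair $(X_i, Y_i)$ as a colimit of pairs $(X_i^a, Y_i^a)$ of compact connective modules, indexed by a directed poset $K_i$. Each $a \in K := \prod_i K_i$ gives two sequences $X^a, Y^a$ of profinite modules. By \eqref{eq-AB6}, the source of $\theta_{X,Y}$ is the colimit over $K$ of the sources of the maps $\theta_{X^a, Y^a}$. In the same way, $D_n$ is a colimit indexed by $\prod_{i \geq n} K_i$. Applying \eqref{eq-AB6} again, the target of $\theta_{X,Y}$ is a colimit indexed by
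\[
\prod_{n \geq 0} \prod_{i \geq n} K_i = \prod_{i \geq 0} K_i^{i+1}.
\]
Each $K_i$ is directed and occurs only finitely many times, so the diagonal copy of $K$ is cofinal. Thus $\theta_{X,Y} \simeq \colim_{a \in K} \theta_{X^a, Y^a}$ is an equivalence.
\end{proof}

\begin{defi}
A tower of modules $\{M_n\}$ is \emph{negligible} if $\{\pi_i M_n\}$ is pro-zero for every $i$. A map of towers is a \emph{weak equivalence} if its cofibre is negligible.
\end{defi}

A negligible tower has limit zero. We will use two standard facts about towers in an abelian category. The pro-constant towers are closed under kernels, cokernels and extensions of pro-objects. They also satisfy the Mittag-Leffler condition, which says that the images of the transition maps into each term stabilise.

\subsection{Algebras and the cotangent complex}
\label{section-algebras}

In the spectral case we use the formalism of (\cite{HA}, \S 7.3). In the derived case, the modules $\Pi_S$ lie in the heart, where their symmetric powers are $\Pi_{S^n/\Sigma_n}$. Hence they make $\Solid_\OO$ a derived algebraic context in the sense of (\cite{raksit}, \S 4.2), and our algebras are its connective derived algebras. For a field, these are the animated ultrasolid algebras of (\cite{ultrasolid}, \S 5).

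Write $\Solid_B$ for the $\infty$-category of $B$-modules in $\Solid_\OO$. We need the following formal properties, which hold in both cases (see \cite{raksit}, \S 4.2 and \S 4.4, for the derived one).
\begin{enumerate}
\item The forgetful functor from algebras to $\Solid_{\OO, \geq 0}$ is conservative and preserves limits and sifted colimits. Pushouts of algebras are relative tensor products.
\item The augmentation ideal makes augmented $B$-algebras monadic over $\Solid_{B, \geq 0}$, with monad $\Sym_B^+ = \bigoplus_{n \geq 1} \Sym_B^n$. The functor $\Sym_B^n$ preserves sifted colimits and is compatible with base change. It sends $B \otimes \Pi_S$ to $B \otimes (\Pi_{S^n})_{h\Sigma_n}$ in the spectral case and to $B \otimes \Pi_{S^n/\Sigma_n}$ in the derived case.
\item The trivial square-zero extension $M \mapsto B \oplus M$ has a left adjoint $\cot$, which sends the free augmented $B$-algebra on $V$ to $V$.
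\end{enumerate}
It follows that an augmented $B$-algebra $C$ with augmentation ideal $J$ satisfies
\begin{equation}
\label{eq-bar}
\cot(C) \simeq |\BarC_\bullet(\id, \Sym_B^+, J)|.
\end{equation}
On ordinary algebras, all of these constructions are the usual ones.

For a map $R \to A$ in $\catC$ we put
\[
L(A/R) := \cot(B \otimes_R A) \simeq B \otimes_A L_{A/R}, \qquad L_{B/R} = L(B/R).
\]
The module $L(A/R)$ corepresents the fibre of $\Map_\catC(A, B \oplus M) \to \Map_\catC(R, B \oplus M)$. In particular, it is the fibre of $L_{B/R} \to L_{B/A}$.

\begin{lemma}
\label{lemma-sym}
\begin{enumerate}
\item An endofunctor $G$ of $\Solid_{B, \geq 0}$ that preserves sifted colimits also preserves weak equivalences of towers.
\item If $V$ is $r$-connective and $r, n \geq 1$, then $\Sym_B^n V$ is $(r+n-1)$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\infty$-category $\Solid_{B, \geq 0}$ is the sifted cocompletion of the modules $B \otimes \Pi_S$. As $\tau_{\leq n} G$ preserves sifted colimits and takes values in an $(n+1)$-category, it factors through $\tau_{\leq n}$. A map of towers of connective modules is a weak equivalence if and only if each of its truncations is an equivalence of pro-objects. This proves (1).

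Part (2) is clear in the spectral case. In the derived case, sifted colimits and base change reduce us to $B = \OO$ and $V = \Pi_S[r]$. Resolve $V$ by tensoring $\Pi_S$ with the reduced chains on the simplicial sphere $\Delta^r/\partial \Delta^r$. The termwise symmetric power is a product, indexed by the multidegrees in $S^n/\Sigma_n$, of summands of the simplicial module computing $\Sym^n_\OO(\OO^n[r])$. The latter is $n$-connective for $r = 1$ and $(r+2n-2)$-connective for $r \geq 2$ (\cite{SAG}, Proposition 25.2.4.1).
\end{proof}

\begin{lemma}[Hurewicz theorem for towers]
\label{lemma-hurewicz}
Let $\{C_m\}$ be a tower of augmented $B$-algebras with augmentation ideals $J_m$, and let $r \geq 1$. If $\{\pi_i J_m\}$ is pro-zero for $i < r$, then $\{\pi_i J_m\} \to \{\pi_i \cot(C_m)\}$ is a pro-isomorphism for $i \leq r$.
\end{lemma}

\begin{proof}
The map $\{\tau_{\geq r} J_m\} \to \{J_m\}$ is a weak equivalence. By both parts of Lemma \ref{lemma-sym}, the unit $\{J_m\} \to \{(\Sym_B^+)^{\circ j} J_m\}$ is then a pro-isomorphism on $\pi_i$ for all $i \leq r$ and all $j$. These units form the map from the constant simplicial object $J_m$ to the bar construction in \eqref{eq-bar}. We conclude by the spectral sequence of a simplicial module.
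\end{proof}

For a constant tower this is the usual Hurewicz theorem. In particular, $L(A/R)$ is $1$-connective whenever $R \to A$ is surjective on $\pi_0$.

\section{Complete ultrasolid algebras}
\label{section-complete}

\subsection{First properties}

For an extension $R$, let $\fa$ be the kernel of $\pi_0 R \to \pi_0 B$. Its powers are the images of its tensor powers. We call $R$ \emph{nilpotent} if $\fa^N = 0$ for some $N$. With $I$ as in Definition \ref{defi-complete}, we have
\begin{equation}
\label{eq-graded}
I^n/I^{n+1} \simeq (B \otimes_R I)^{\otimes_B n}, \qquad B \otimes_R I \simeq \fib(B \to B \otimes_R B).
\end{equation}
The map $B \to B \otimes_R B$ has a retraction, so $B \otimes_R I \to B$ is null as a map of $B$-modules. Hence so are all the transition maps of the tower $\{B \otimes_R I^n\}$.

\begin{lemma}
\label{lemma-nilpotent}
Let $R$ be an extension and let $M$ be a connective $R$-module such that each $\pi_i M$ is killed by a power of $\fa$. Then $\{I^n \otimes_R M\}$ is negligible. In particular, nilpotent extensions are complete.
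\end{lemma}

\begin{proof}
The tower $\{\pi_i(I^n \otimes_R M)\}$ only depends on $\tau_{\leq i} M$, which is a finite extension of shifts of $\pi_0 B$-modules. For a $B$-module the transition maps are null.
\end{proof}

\begin{lemma}
\label{lemma-conservative}
Let $R \to R'$ be a map of extensions inducing an equivalence $L_{B/R} \simeq L_{B/R'}$. Then $R/I^n \simeq R'/I'^n$ for all $n$. If both extensions are complete, then $R \simeq R'$.
\end{lemma}

\begin{proof}
Let $C = B \otimes_R B$ and $C' = B \otimes_{R'} B$, so that $\pi_0 C \cong \pi_0 C' \cong \pi_0 B$. The augmentation ideal of $B \otimes_C C'$ is $1$-connective and $\cot(B \otimes_C C') \simeq 0$, so $B \otimes_C C' \simeq B$ by Lemma \ref{lemma-hurewicz}. Thus $B \otimes_C \cofib(C \to C') \simeq 0$. Looking at the lowest homotopy group of the cofibre gives $C \simeq C'$. Now apply \eqref{eq-graded}.
\end{proof}

\subsection{The cotangent complex of a limit}

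\begin{theorem}
\label{theorem-limit}
Let $\{R_m\}$ be a tower of nilpotent extensions of $B$ whose transition maps are surjective on $\pi_0$, and let $R = \varprojlim R_m$. Suppose that $\{\pi_i L_{B/R_m}\}$ is pro-constant for every $i$. Then $R$ is a complete extension and $L_{B/R} \to \{L_{B/R_m}\}$ is a weak equivalence. In particular,
\[
L_{B/R} \simeq \varprojlim L_{B/R_m}.
\]
\end{theorem}

\begin{proof}
By the Milnor sequence, the limit of the underlying modules is connective and each $\pi_0 R \to \pi_0 R_m$ is surjective. So $R$ is an extension, and the modules $F_m := \fib(R \to R_m)$ are connective with $\varprojlim F_m \simeq 0$. The main task is to show that $\{B \otimes_R F_m\}$ is negligible.

\emph{Step 1: an auxiliary tower with limit zero.} Put
\[
A_m := \OO \times_{R_m} R, \qquad C_m := \OO \otimes_{A_m} R, \qquad E_m := \OO \otimes_{A_m} F_m \simeq C_m \otimes_R F_m.
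\]
The map $R \to R_m$ factors through $C_m$, and $\pi_0 C_m \cong \pi_0 R_m$. Hence the homotopy groups of $E_m$ are killed by a power of $\fa$, which depends on $m$. Also,
\begin{equation}
\label{eq-basechange}
B \otimes_{C_m} E_m \simeq B \otimes_R F_m.
\end{equation}
We have $A_m \simeq \OO \oplus F_m$ as towers of modules, and $E_m$ is the realisation of the bar construction $A_m^{\otimes \bullet} \otimes F_m$. In each simplicial degree, this is a finite sum of towers $\{F_m^{\otimes j}\}$ with $j \geq 1$. These have limit zero by Proposition \ref{prop-towers} and induction on $j$. Sequential limits commute with realisations of connective modules, so $\varprojlim E_m \simeq 0$. By the Milnor sequence, the limit of $\{\pi_r E_m\}$ in the heart vanishes for every $r$.

\emph{Step 2: the tower $\{E_m\}$ is negligible.} Let $r \geq 0$ and assume that $\{\pi_i E_m\}$ is pro-zero for $i < r$. Write $H_m = \pi_r E_m$. The tower $\{B \otimes_{C_m} \tau_{< r} E_m\}$ is negligible, since it is a finite extension of the pro-zero towers $\{B \otimes_{C_m} (\pi_i E_m)[i]\}$. By \eqref{eq-basechange}, the tower $\{\pi_i(B \otimes_R F_m)\}$ is therefore pro-zero for $i < r$ and pro-isomorphic to $\{H_m/\fa H_m\}$ for $i = r$.

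The augmentation ideal of $B \otimes_R R_m$ is the cofibre of its unit, which is $(B \otimes_R F_m)[1]$. So Lemma \ref{lemma-hurewicz} gives a pro-isomorphism
\begin{equation}
\label{eq-hurewicz}
\{H_m/\fa H_m\} \cong \{\pi_{r+1} L(R_m/R)\}.
\end{equation}
Now $\{L(R_m/R)\}$ is the fibre of a map from the constant tower $L_{B/R}$ to $\{L_{B/R_m}\}$. By hypothesis, its homotopy groups are pro-constant. Thus $\{H_m/\fa H_m\}$ is Mittag-Leffler.

We claim that $\{H_m\}$ is Mittag-Leffler too. Fix $m$, choose $N$ with $\fa^N H_m = 0$, and let $U_j \subseteq H_m$ be the image of $H_j$ for $j \geq m$. Since the images in $H_j/\fa H_j$ stabilise, there is $j^+ \geq j$ such that
\[
U_{j^+} \subseteq U_l + \fa U_j \quad \text{for all } l \geq m.
\]
Set $j_0 = m$ and $j_{s+1} = j_s^+$. By induction, $U_{j_s} \subseteq U_l + \fa^s H_m$ for all $l \geq m$. Taking $s = N$ proves the claim.

The stable images form a tower of surjections, whose limit is zero by Step 1. So they all vanish and $\{H_m\}$ is pro-zero. This completes the induction. We have also shown that $\{B \otimes_R F_m\}$ is negligible and, by \eqref{eq-hurewicz}, that $\{L(R_m/R)\}$ is negligible. The latter is the statement about cotangent complexes.

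\emph{Step 3: completeness.} The $R$-module $R/I^n$ is a finite extension of connective $B$-modules. By Step 2 and Lemma \ref{lemma-sym} (1), the tower $\{(R/I^n) \otimes_R F_m\}_m$ is negligible. Since $\varprojlim F_m \simeq 0$, it follows that $\varprojlim_m (I^n \otimes_R F_m) \simeq 0$. Therefore
\[
\varprojlim_n I^n \simeq \varprojlim_n \varprojlim_m (I^n \otimes_R R_m) \simeq \varprojlim_m \varprojlim_n (I^n \otimes_R R_m),
\]
which vanishes by Lemma \ref{lemma-nilpotent}.
\end{proof}

\section{The Lurie-Schlessinger criterion}
\label{section-fmp}

\subsection{The general criterion}

\begin{defi}
\label{defi-fmp}
Let $\catK \subset \Solid_B$ be a stable full subcategory consisting of bounded below modules. A map $A' \to A$ in $\catC$ is \emph{elementary} if it is a pullback of the unit $B \to B \oplus Q$ for some $1$-connective $Q \in \catK$. Let $\catC_\catK \subset \catC$ be the full subcategory of those $A$ for which $A \to B$ is a finite composite of elementary maps.

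A \emph{formal moduli problem} on $\catC_\catK$ is a functor $X : \catC_\catK \to \Space$ with $X(B) \simeq *$ that preserves the pullbacks defining elementary maps. It is an \emph{ultrasolid formal moduli problem} if $\catK$ consists of all bounded below modules.

We call $\catK$ \emph{admissible} if $L_{B/A} \in \catK$ for every $A \in \catC_\catK$.
\end{defi}

An elementary map is surjective on $\pi_0$, and its kernel is a quotient of the $\pi_0 B$-module $\pi_1 Q$. So every object of $\catC_\catK$ is a nilpotent extension.

\begin{construction}[Tangent and cotangent complexes]
Let $X$ be a formal moduli problem on $\catC_\catK$. For $M \in \catK$, the spaces $X(B \oplus M[n])$ with $n \gg 0$ form a spectrum $T_X(M)$, and $T_X : \catK \to \Sp$ is exact. By induction on elementary maps, a map of formal moduli problems is an equivalence if it is one on tangent functors (cf.\ \cite{DAGX}, \S 1.2).

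Given $A \in \catC_\catK$ and a point of $X(A)$, we put $T_{A/X} := \fib(T_{\Spf A} \to T_X)$. If this functor is corepresented by an object of $\catK$, we denote that object by $L(A/X)$, and we write $L_{B/X} = L(B/X)$. If $\catK$ is admissible and $L_{B/X}$ exists, then so does $L(A/X)$: it is the fibre of $L_{B/X} \to L_{B/A}$. If $R \in \catC$ and $L_{B/R} \in \catK$, then $L_{B/\Spf R} \simeq L_{B/R}$.
\end{construction}

The next construction is a version of the tower of infinitesimal neighbourhoods in (\cite{GR}, Chapter 9) and (\cite{SAG}, \S 18.2).

\begin{prop}
\label{prop-neighbourhoods}
Let $\catK$ be admissible, and let $X$ be a formal moduli problem on $\catC_\catK$ such that $L_{B/X}$ exists and is $1$-connective. Then there is a tower of elementary maps $\dots \to R_1 \to R_0 = B$, with compatible points $x_n \in X(R_n)$, such that every map $L(R_{n+1}/X) \to L(R_n/X)$ is null.
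\end{prop}

\begin{proof}
We construct the tower inductively so that each $L(R_n/X)$ is $1$-connective. Suppose that $(R_n, x_n)$ is given and let $Q = L(R_n/X)$. The identity of $Q$ is a point $u$ of $T_{R_n/X}(Q)$. It consists of a map $d : R_n \to B \oplus Q$ and a path from $d_* x_n$ to the base point of $X(B \oplus Q)$. Set
\[
R_{n+1} := R_n \times_{B \oplus Q} B.
\]
As $X$ preserves this pullback, the path determines a lift $x_{n+1}$ of $x_n$. There is a cofibre sequence
\[
L(R_{n+1}/X) \to Q \xrightarrow{\iota} L(R_n/R_{n+1}).
\]
The pullback square is itself a point of $T_{R_n/\Spf R_{n+1}}(Q)$, and by the choice of $x_{n+1}$ it maps to $u$. In other words, it defines a map $\rho : L(R_n/R_{n+1}) \to Q$ with $\rho \iota \simeq \id$. Hence $L(R_{n+1}/X) \to Q$ is null, and $L(R_{n+1}/X) \simeq \fib(\rho)[-1]$.

It remains to see that $\fib(\rho)$ is $2$-connective. It is a summand of a $1$-connective module, so it suffices to show that $\pi_1 \rho$ is an isomorphism. The map $\rho$ is adjoint to the map of augmented algebras $B \otimes_{R_{n+1}} R_n \to B \oplus Q$. Since $\cofib(R_{n+1} \to R_n) \simeq Q$, the induced map of augmentation ideals is the action map $B \otimes_{R_{n+1}} Q \to Q$. This is an isomorphism on $\pi_1$ because $\pi_0 R_{n+1} \to \pi_0 B$ is surjective. We conclude by Lemma \ref{lemma-hurewicz}.
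\end{proof}

\begin{theorem}
\label{theorem-general}
Let $\catK$ be admissible. Then $\Spf$ is a contravariant equivalence between
\begin{enumerate}
\item complete extensions $R$ of $B$ with $L_{B/R} \in \catK$, and
\item formal moduli problems $X$ on $\catC_\catK$ such that $L_{B/X}$ exists and is $1$-connective.
\end{enumerate}
Every $R$ as in (1) is the limit of a tower of elementary maps starting at $B$, and satisfies $\Map_\catC(R', R) \simeq \Map(\Spf R, \Spf R')$ for all $R' \in \catC$.
\end{theorem}

\begin{proof}
If $R$ is as in (1), then $\Spf R$ is as in (2) by Lemma \ref{lemma-hurewicz}.

Let $X$ be as in (2) and choose a tower $\{R_n\}$ as in Proposition \ref{prop-neighbourhoods}. The transition maps of $\{L(R_n/X)\}$ are null. So $\colim T_{R_n/X} \simeq 0$, which gives $\colim \Spf R_n \simeq X$. For the same reason, $L_{B/X} \to \{L_{B/R_n}\}$ is a weak equivalence. By Theorem \ref{theorem-limit}, the extension $R_\infty := \varprojlim R_n$ is complete and
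\[
L_{B/R_\infty} \simeq \varprojlim L_{B/R_n} \simeq L_{B/X}.
\]
This equivalence is compatible with the maps to $\{L_{B/R_n}\}$, so the towers $\{L(R_n/R_\infty)\}$ and $\{L(R_n/X)\}$ are equivalent. Hence $\colim \Spf R_n \to \Spf R_\infty$ is also an equivalence, and $X \simeq \Spf R_\infty$.

Now let $R$ be as in (1) and apply the above to $X = \Spf R$. The points $x_n$ define a map $R \to R_\infty$, which induces an equivalence $L_{B/R} \simeq L_{B/R_\infty}$. By Lemma \ref{lemma-conservative}, $R \simeq R_\infty$. For any $R' \in \catC$ we obtain
\[
\Map_\catC(R', R) \simeq \varprojlim \Map_\catC(R', R_n) \simeq \Map(\colim \Spf R_n, \Spf R') \simeq \Map(\Spf R, \Spf R'). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main} and Theorem \ref{theorem-koszul} (1)]
The class of all bounded below modules is admissible, and $L_{B/R}$ is $1$-connective for every extension $R$. So Theorem \ref{theorem-main} follows from Theorem \ref{theorem-general}.

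For any extension $R$, the previous proof applied to $\Spf R$ gives a map from $R$ to a complete extension $\widehat{R} := R_\infty$, with $L_{B/R} \simeq L_{B/\widehat{R}}$ and $\Spf \widehat{R} \simeq \Spf R$. By the last statement of Theorem \ref{theorem-general}, the algebras $R$ and $\widehat{R}$ have the same maps to any complete extension. By Lemma \ref{lemma-conservative}, $\widehat{R} \simeq \varprojlim R/I^n$.
\end{proof}

\subsection{Ordinary test algebras}

\begin{proof}[Proof of Theorem \ref{theorem-ordinary} (1)]
Let $\catK$ be the class of ordinary bounded below $B$-modules. The objects of $\catC_\catK$ are ordinary algebras, so their cotangent complexes are ordinary. Thus $\catK$ is admissible and Theorem \ref{theorem-general} applies.
\end{proof}

\begin{rem}
For $B = k$ a field, the functors of \cite{nilpotent} are only defined on ordinary nilpotent extensions with bounded homotopy. These lie in $\catC_\catK$, as one sees by refining the Postnikov tower by powers of $\fa$. Such a functor $X$ extends to $\catC_\catK$ by $A \mapsto \varprojlim X(\tau_{\leq n} A)$. The extension is a formal moduli problem, because the towers
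\[
\{\tau_{\leq n}(A \times_{k \oplus Q} k)\} \quad \text{and} \quad \{\tau_{\leq n} A \times_{k \oplus \tau_{\leq n} Q} k\}
\]
are equivalent as pro-objects. If a module corepresents $T_{k/X}$ on bounded modules, then it does so for the extension on all of $\catK$. So $X$ is corepresentable by a complete ultrasolid algebra whenever it has an ordinary $1$-connective $L_{k/X}$.
\end{rem}

The algebra in Theorem \ref{theorem-ordinary} (1) cannot in general be replaced by an ordinary one, complete or not.

\begin{prop}
\label{prop-counterexample}
In the derived case with $\OO = \Lambda = B = k$ a field, there is a formal moduli problem $X$ as in Theorem \ref{theorem-ordinary} (1) that is not of the form $\Spf R$ for any ordinary $R \in \catC$.
\end{prop}

\begin{proof}
Take $P$, $\fm$, $\fn$ and $f$ as in Example \ref{example-intro}, and write $\widetilde{P}$ for the ordinary ring $\varprojlim P/\fm^n$. Let $\widehat{P}$ be the completion from Theorem \ref{theorem-koszul} (1). Since $\pi_0(P/I^n) = P/\fm^n$, the element $f$ lifts to a map of augmented algebras $k[t] \to \widehat{P}$. Let $X$ be the restriction of $\Spf(\widehat{P} \otimes_{k[t]} k)$ to ordinary test algebras. Then $L_{k/X}$ is the cofibre of $L_{k/k[t]} \to L_{k/\widehat{P}} \simeq L_{k/P}$, so it is ordinary and $1$-connective. If $A$ is concentrated in degree zero, then $X(A)$ is the set of augmented maps $P \to A$ on which the series $f$ vanishes.

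Suppose that $X \simeq \Spf R$ with $R$ ordinary. Let $A_n$ and $A'_n$ be the quotients of $P/\fm^n$ by $(f)$ and by $\fm f$, respectively. If $e \geq 2$ is the order of $f$, then for $n > e$ multiplication by $f$ gives an exact sequence
\[
0 \to P/\fm^{n-e} \to P/\fm^n \to A_n \to 0.
\]
So the tautological points of the sets $X(A_n)$ give a ring map $\pi_0 R \to \varprojlim A_n \cong \widetilde{P}/(f)$.

As $f \notin \fn^2$, there is a linear form $\lambda : \widetilde{P} \to k$ that vanishes on $k + \fn^2$ and has $\lambda(f) = 1$. The formula $g \mapsto g - \lambda(g) f$ defines a ring map $\widetilde{P}/(f) \to A'_n$ lifting the projection to $A_n$. Hence the tautological point of $X(A_n)$ lifts to $X(A'_n)$. Such a lift has the form $x_i \mapsto x_i + c_i f$ with $c_i \in k$. Since $f$ has no linear term, this substitution sends $f$ to $f$. But $f \neq 0$ in $A'_n$ for $n > e$, which is a contradiction.
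\end{proof}

\subsection{Artinian test algebras and mixed characteristic}

In this subsection $\OO$ is Noetherian, $\Lambda$ is ordinary, and $B = k$ is a field that is finite over $\pi_0 \OO$. Then $k$ is an almost perfect $\OO$-module, so it is profinite. For $\catK = \Perf_k$, the $\infty$-category $\catC_\catK$ is the usual $\infty$-category $\catC_{\art}$ of Artinian $\Lambda$-algebras with residue field $k$. Formal moduli problems on $\catC_{\art}$ will take values in small spaces, and pro-objects will have small index categories.

By Lemma \ref{lemma-products}, $k \otimes \Pi_S \simeq \prod_S k$. The spectrum of $k$-linear maps from $k \otimes \Pi_S$ to $k \otimes \Pi_{S'}$ is therefore $\prod_{S'} \bigoplus_S k$, so $k$-modules in $\Solid_\OO$ are the ultrasolid $k$-modules of \cite{ultrasolid}. The bar resolution $V \simeq |k^{\otimes \bullet + 1} \otimes V|$ shows that such a module is profinite over $\OO$ if and only if it is profinite over $k$. Duality is a contravariant equivalence between profinite $k$-modules and small bounded above complexes of vector spaces (\cite{ultrasolid}, \S 2.4). In particular, the connective profinite $k$-modules form the $\infty$-category $\Pro(\Perf_{k, \geq 0})$, in which cofiltered limits commute with homotopy groups.

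\begin{lemma}
\label{lemma-continuity}
If $R$ is a profinite extension of $k$, then $L_{k/R}$ is profinite. If moreover $R \to \{A_\alpha\}$ is a map to a cofiltered diagram in $\catC_{\art}$ with $k \otimes R \simeq \varprojlim (k \otimes A_\alpha)$, then $L_{k/R} \simeq \varprojlim L_{k/A_\alpha}$.
\end{lemma}

\begin{proof}
The functors $\otimes_k$, geometric realisation and $\Sym_k^n$ preserve connective profinite $k$-modules, and they commute with cofiltered limits of these. For the first two, this is dual to the fact that tensor products and totalisations of coconnective complexes commute with filtered colimits. The spectral $\Sym_k^n$ is built from these two functors. For the derived one, represent the dual filtered diagram by a diagram of cosimplicial vector spaces. The dual of $\Sym_k^n$ is then computed by the termwise divided power $\Gamma^n$, which commutes with filtered colimits. By Lemma \ref{lemma-sym} (2), the same conclusions hold for $\Sym_k^+$ on $1$-connective modules.

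Now $k \otimes_R k$ is the realisation of $(k \otimes R)^{\otimes_k \bullet} \otimes_k (k \otimes k)$, and its augmentation ideal is $1$-connective. Both statements follow from \eqref{eq-bar}.
\end{proof}

In particular, the class of profinite $k$-modules is admissible. We write $\catC_{\pro}$ for its $\infty$-category of test algebras.

\begin{defi}
Let $\catP \subset \Pro(\catC_{\art})$ be the full subcategory of those $\{A_\alpha\}$ whose limit $R$ in $\Solid_\OO$ is connective and profinite, surjects onto $k$ on $\pi_0$, and satisfies $k \otimes R \simeq \varprojlim (k \otimes A_\alpha)$.
\end{defi}

\begin{lemma}
\label{lemma-presented}
\begin{enumerate}
\item If $\{A_\alpha\} \in \catP$ has limit $R$, then $\colim \Spf A_\alpha \simeq \Spf R$ on $\catC_{\art}$. The functor $\varprojlim : \catP \to \catC$ is fully faithful.
\item Its essential image contains $\catC_{\pro}$ and all complete profinite extensions of $k$.
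\item If $X$ is a formal moduli problem on $\catC_{\art}$, then $\overline{X}(\varprojlim A_\alpha) := \varprojlim X(A_\alpha)$ defines a formal moduli problem on $\catC_{\pro}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-continuity} and duality, the map in (1) is an equivalence on $T_{k/-}$, so it is an equivalence. This says that $\Map_\catC(R, A) \simeq \colim \Map_\catC(A_\alpha, A)$ for Artinian $A$. Full faithfulness follows by taking limits in $A$.

A connective profinite $k$-module $Q$ is a cofiltered limit of connective perfect modules $Q_\beta$, which we can take to be $1$-connective if $Q$ is. Since $k \otimes Q \simeq (k \otimes k) \otimes_k Q$, we have $\{k \oplus Q_\beta\} \in \catP$. Now let $Q$ be $1$-connective, let $A$ be in the essential image, and consider a map $A \to k \oplus Q$. By (1) it comes from a map of pro-objects, which after reindexing is a levelwise map $\{A_\gamma \to k \oplus Q_\gamma\}$. Then $\{A_\gamma \times_{k \oplus Q_\gamma} k\}$ lies in $\catP$ and has limit $A \times_{k \oplus Q} k$. By induction, the essential image contains $\catC_{\pro}$. This levelwise description of elementary maps also proves (3).

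By Lemma \ref{lemma-products}, the limit of a $\pi_0$-surjective tower of connective profinite modules is connective and profinite, and it is preserved by $k \otimes -$. So the essential image is closed under limits of $\pi_0$-surjective towers. By Lemma \ref{lemma-continuity} and Theorem \ref{theorem-general}, every complete profinite extension is the limit of such a tower in $\catC_{\pro}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-ordinary} (2)]
The condition is necessary because $L_{k/R}$ is $1$-connective for any extension $R$. Conversely, suppose that $T_{k/X}(k)$ lies in degrees $\leq -1$. Its dual $L$ is a $1$-connective profinite $k$-module, and $T_{k/X} \simeq \RHom_k(L,-)$ on $\Perf_k$. The functors $T_{k/\overline{X}}$ and $\RHom_k(L,-)$ both preserve cofiltered limits on $\Pro(\Perf_{k, \geq 0})$, so they agree there, and hence on all profinite $k$-modules by shifting. Thus $L_{k/\overline{X}} \simeq L$.

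By Theorem \ref{theorem-general}, $\overline{X} \simeq \Spf R$ for a complete extension $R$ that is the limit of a tower in $\catC_{\pro}$. This limit is profinite by Lemma \ref{lemma-products}. Restricting to $\catC_{\art}$ gives $X \simeq \Spf R$.

By Lemma \ref{lemma-presented}, complete profinite extensions embed fully faithfully in $\Pro(\catC_{\art})$. The functor corepresented by any pro-Artinian algebra satisfies our condition, as the condition is stable under filtered colimits. So the embedding is an equivalence.

Finally, if $\pi_0 \Lambda \to k$ is surjective, then $T_{\Spf k}(k) \simeq \RHom_k(L_{k/\Lambda}, k)$ lies in degrees $\leq -1$. Hence $\pi_i T_X(k) \cong \pi_{i-1} T_{k/X}(k)$ for all $i \geq 1$.
\end{proof}

\begin{rem}
For $\OO = \Lambda = k$ and $R$ profinite, Definition \ref{defi-complete} agrees with the condition $\pi_0 R \cong \varprojlim \pi_0 R/\fa^n$ used in \cite{ultrasolid}. One direction holds because $\pi_0(R/I^n) \cong \pi_0 R/\fa^n$ and limits of profinite vector spaces are exact. Conversely, $M = \varprojlim I^n$ is connective and profinite, and $k \otimes_R M \simeq \varprojlim (k \otimes_R I^n) \simeq 0$. So the lowest homotopy group $N$ of $M$ satisfies $N = \fa N$. If $\pi_0 R$ is $\fa$-adically complete, then so is every profinite $\pi_0 R$-module (\cite{ultrasolid}, \S 3.3), which forces $N = 0$.
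\end{rem}

\section{Comonadicity of the cotangent complex}
\label{section-comonadic}

We return to an arbitrary map $\Lambda \to B$. We follow the strategy of \cite{partition} and \cite{foliations}, which uses the adic filtration, with Theorem \ref{theorem-limit} in place of their finiteness arguments.

A \emph{filtered module} is a tower $\dots \to F^1 M \to F^0 M$ of connective modules. The constructions of Section \ref{section-algebras} apply to filtered and to graded modules, and they commute with $F^0$ and $\gr$ (cf.\ \cite{raksit}, \S 4.3). Let $A$ be a filtered algebra with $\gr^0 A = B$, and regard $B$ as a filtered algebra with $F^1 B = 0$. Then $L_{B/A}$ is a filtered module with $\gr^0 L_{B/A} \simeq 0$ and $\gr^1 L_{B/A} \simeq (\gr^1 A)[1]$. This gives a natural fibre sequence
\[
F^2 L_{B/A} \to L_{B/F^0 A} \xrightarrow{\varepsilon_A} (\gr^1 A)[1].
\]

\begin{lemma}
\label{lemma-filtered}
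Suppose that $\varprojlim F^n A \simeq 0$ and that $\gr A$ is the free graded $B$-algebra on $\gr^1 A$. Then $F^0 A$ is a complete extension of $B$ and $\varepsilon_A$ is an equivalence.
\end{lemma}

\begin{proof}
For $n \geq 2$, let $A_n$ be the filtered algebra $A/F^n A$ and let $L_n = L_{B/A_n}$. The algebras $F^0 A_n$ form a $\pi_0$-surjective tower of nilpotent extensions with limit $F^0 A$. By Theorem \ref{theorem-limit}, it is enough to show that $\{F^2 L_n\}$ is negligible.

Call a filtered module $M$ \emph{tame} if the connectivity of $F^w M$ tends to infinity with $w$. Equivalently, the filtration on each $\tau_{\leq r} M$ is eventually zero. Tensor products and symmetric powers preserve eventually zero filtrations. Their $r$-truncations only depend on the $r$-truncations of the inputs, so they preserve tameness. So do geometric realisations, and sums whose terms have connectivity tending to infinity. Hence $B \otimes_{A_n} B$ is tame. Its augmentation ideal is $1$-connective, so $L_n$ is tame by \eqref{eq-bar} and Lemma \ref{lemma-sym} (2).

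The map $\gr A \to \gr A_n$ is an equivalence in weights less than $n$, and $L_{B/\gr A}$ is concentrated in weight $1$. So $\gr^w L_n \simeq 0$ for $1 < w < n$, which means that $F^2 L_n \simeq F^n L_n$. For $m \geq n$, the transition map $F^2 L_m \simeq F^m L_m \to F^2 L_n$ therefore factors through $F^m L_n$. As $L_n$ is tame, this map vanishes on any given homotopy group once $m$ is large.
\end{proof}

\begin{construction}[The adic filtration]
\label{construction-adic}
Consider the functor $A \mapsto (F^0 A \to \gr^0 A)$ from filtered algebras to $\pi_0$-surjective maps of algebras. It preserves sifted colimits. Taking fibre and source makes such maps monadic over pairs of connective modules. So each of them is a realisation of projections $\Sym^*_\OO(V \oplus W) \to \Sym^*_\OO(W)$ (cf.\ \cite{mao}). Consequently our functor has a left adjoint $\adic$, which sends this projection to the free filtered algebra on $V$ in weight $1$ and $W$ in weight $0$.

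For an extension $R$ of $B$, the filtered algebra $A = \adic(R \to B)$ has the following properties:
\begin{enumerate}
\item $F^0 A \simeq R$ and $\gr^0 A \simeq B$.
\item $\gr A$ is the free graded $B$-algebra on $\gr^1 A$.
\item $\varepsilon_A$ is an equivalence.
\end{enumerate}
Indeed, each of these says that a natural map between sifted-colimit-preserving functors is an equivalence, and each is clear for the projections above.
\end{construction}

\begin{cor}
\label{cor-adic}
If $R$ is a complete extension and $A = \adic(R \to B)$, then $\varprojlim F^n A \simeq 0$.
\end{cor}

\begin{proof}
Let $A' = \varprojlim A/F^n A$. By Lemma \ref{lemma-filtered} and Construction \ref{construction-adic}, the extension $F^0 A'$ is complete and $R \to F^0 A'$ is an equivalence on $L_{B/-}$. So this map is an equivalence by Lemma \ref{lemma-conservative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-koszul} (2)]
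A map from $L_{B/\Lambda}$ to a $1$-connective module $Q$ classifies a map $B \to B \oplus Q$ in $\catC$. Its pullback along the unit is a nilpotent extension, so it is complete. Maps from $R$ to this extension are nullhomotopies of $L(R/\Lambda) \to L_{B/\Lambda} \to Q$, or equivalently maps $L_{B/R} \to Q$ under $L_{B/\Lambda}$. Thus our functor has a right adjoint. It is conservative by Lemma \ref{lemma-conservative}.

By the Barr-Beck-Lurie theorem (\cite{HA}, Theorem 4.7.3.5), it remains to consider a cosimplicial object $R^\bullet$ in $\widehat{\catC}$ for which $V^\bullet := L_{B/R^\bullet}[-1]$ is split. We must show that $R^\bullet$ has a limit and that our functor preserves it.

Let $V = \Tot V^\bullet$, and let $A$ be the totalisation of $\adic(R^\bullet \to B)$, computed on underlying towers in $\Solid_\OO$. Split totalisations are preserved by every functor, so $\gr^w A \simeq \Sym_B^w V$ for all $w$. By Corollary \ref{cor-adic}, $\varprojlim F^n A \simeq 0$. As the graded pieces are connective, so is each $F^n A$. Hence $A$ is a filtered algebra satisfying the hypotheses of Lemma \ref{lemma-filtered}. It follows that $\Tot R^\bullet \simeq F^0 A$ is a complete extension and, by naturality of $\varepsilon$, that
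\[
L_{B/\Tot R^\bullet} \simeq V[1] \simeq \Tot L_{B/R^\bullet}. \qedhere
\]
\end{proof}

\end{document}
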